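# A short proof of exponential ergodicity for nonnegative stochastic equations with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesen, Jin, Kremer and Rüdiger state two main results. The first is exponential ergodicity in Wasserstein distance for dissipative stochastic equations on the half-line. We give a short proof that uses no comparison theorem and no result from optimal transport, and that removes their martingale hypothesis. The second is exponential ergodicity in total variation for branching processes with immigration under a logarithmic moment. We show that it is false as stated, and prove a sharp replacement.

## 1. The theorem and what is new

Numbered references to [1], and the corrections below, concern the arXiv text of February 2019. I have not compared it with the later journal version.

### Setting

Consider on $[0,\infty)$ the equation

$$
\begin{aligned}
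X_t=x&+\int_0^t b(X_s)\,ds+\int_0^t\!\!\int_E\sigma(X_s,u)\,W(ds,du)\\
&+\int_0^t\!\!\int_{U_0}g_0(X_{s-},u)\,\widetilde N_0(ds,du)+\int_0^t\!\!\int_{U_1}g_1(X_{s-},u)\,N_1(ds,du).
\end{aligned}\tag{1}
$$

Here $W$ is a Gaussian white noise with intensity $ds\,\varkappa(du)$, and $N_i$ is a Poisson random measure with intensity $ds\,\mu_i(du)$. The three noises are independent, a tilde denotes compensation, and the filtration satisfies the usual conditions. The coefficients are Borel, $b(0)\ge0$, $x+g_i(x,u)\ge0$, and

$$
|b(x)|+\int\sigma(x,\cdot)^2\,d\varkappa+\int |g_0(x,\cdot)|\wedge g_0(x,\cdot)^2\,d\mu_0+\int|g_1(x,\cdot)|\,d\mu_1
\tag{2}
$$

is locally bounded in $x$.

As in [1], the equation is *well posed*: for each $x\ge0$ it has a pathwise unique nonnegative càdlàg strong solution $X^x$, and these solutions form a Markov process. This is what defines the semigroup $P_t$ under study. Conditions (3.a)–(3.c) of [1] are the hypotheses of the existence and uniqueness theorem of Dawson and Li [2, Theorem 2.5]. They also give the local bound on (2), on taking $y=0$ in (3.c).

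Let $\mathcal P_1$ be the set of laws on $[0,\infty)$ with finite mean. Let $W_1(\varrho,\varrho')$ be the infimum of $\int|x-y|\,dH$ over all couplings $H$ of $\varrho$ and $\varrho'$. The mean drift is

$$B(x)=b(x)+\int_{U_1}g_1(x,u)\,\mu_1(du).$$

**Theorem 1.** *Assume:*

- **(M)** *each jump map $x\mapsto x+g_i(x,u)$, $i=0,1$, is nondecreasing;*
- **(D)** *for some $A>0$, $\;B(y)-B(x)\le -A(y-x)$ whenever $0\le x\le y$.*

*Then*

$$W_1(\varrho P_t,\varrho' P_t)\le e^{-At}\,W_1(\varrho,\varrho')\qquad(\varrho,\varrho'\in\mathcal P_1,\ t\ge0).\tag{3}$$

*There is exactly one invariant probability measure $\pi$. It belongs to $\mathcal P_1$, and $W_1(\varrho P_t,\pi)\le e^{-At}W_1(\varrho,\pi)$ for all $\varrho\in\mathcal P_1$ and $t\ge0$.*

This contains [1, Theorem 3.2], with the same rate and constant. Condition (M) follows from (3.b) and (3.c), and (D) is (3.e). The remaining hypothesis (3.d), that the noise term is a true martingale, is not needed.

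Condition (3.e) is printed with a minus sign before $\int g_1\,d\mu_1$. This is a misprint, since the proof in [1] uses the plus sign. With the minus sign, $dX_t=X_{t-}\,dN_t$ for a unit Poisson process $N$ would satisfy every hypothesis, although $W_1(\delta_xP_t,\delta_0P_t)=xe^t$.

### Previous work

The proof in [1], which builds on [3], is the simplest I know in this generality. Li [4] obtains Wasserstein bounds from the branching property, which (1) need not have. Li and Wang [5] treat nonlinear branching processes whose drift is dissipative only at large distances, using more elaborate couplings.

### What is new

We keep the synchronous coupling of [1] and replace each supporting result by a direct argument.

| Step | In [1] | Here |
|---|---|---|
| Order of solutions | Comparison theorem of [2], proved by Yamada–Watanabe approximation | First meeting time |
| Decay of the mean distance | Hypothesis (3.d) and Gronwall's lemma | Fatou's lemma |
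| General initial laws | Optimal couplings and the convexity theorem for $W_1$ | Definition of $W_1$ |
| Existence of $\pi$ | Completeness of $(\mathcal P_1,W_1)$ | A monotone limit |
| Uniqueness of $\pi$ | A second Wasserstein metric and convexity again | Bounded convergence |

The individual devices are classical. Joining two paths when they meet is Doeblin's coupling idea. Dawson and Li note, after [2, Theorem 2.3], that a monotone jump map preserves order at a jump time. Building the stationary law monotonically from the lowest state is Loynes's idea [6]; see also [7]. The contribution is that these devices suffice for the whole theorem, under weaker hypotheses.

Section 3, which is independent of Theorem 1, treats the second main result of [1].

## 2. Proof of Theorem 1

**Step 1. Solutions do not cross.** Let $x<y$, $X=X^x$, $Y=X^y$, and consider the stopping time

$$T=\inf\{t\ge0:Y_t\le X_t\}>0.$$

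On $\{T<\infty\}$ we have $X_{T-}\le Y_{T-}$, and $Y_T\le X_T$ by right-continuity. Almost surely, $N_0$ and $N_1$ together have at most one atom at each time. So $X_T$ and $Y_T$ are the images of $X_{T-}$ and $Y_{T-}$ under the same map, which is either the identity or a jump map. By (M), $X_T\le Y_T$. Hence $X_T=Y_T$.

The process that follows $Y$ up to $T$ and $X$ afterwards therefore solves (1) from $y$, as one sees by splitting each integral at $T$. By uniqueness it is $Y$. Thus $X^x_t\le X^y_t$ for all $t$, almost surely.

**Step 2. One estimate, used twice.** Suppose that $Z\ge0$, $Z_0=z$, and $dZ_t=a_t\,dt+dM_t$, where $M$ is a local martingale and $a_t\le c-AZ_t$ for a constant $c\ge0$. The product rule gives

$$e^{At}Z_t\le z+\frac cA\,e^{At}+\int_0^te^{As}\,dM_s .$$

Stop along a localizing sequence for the last term, take expectations, and apply Fatou's lemma. This yields $\mathbb EZ_t\le e^{-At}z+c/A$.

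Since (2) is locally bounded, compensating $N_1$ shows that $X^x_t-\int_0^tB(X_s^x)\,ds$ is a local martingale. By (D), the estimate applies to $Z=X^x$ with $c=B(0)\ge0$. By (D) and Step 1, it also applies to $Z=X^y-X^x$, for $x<y$, with $c=0$. Hence

$$\mathbb EX_t^x\le e^{-At}x+B(0)/A,\qquad \mathbb E|X_t^y-X_t^x|\le e^{-At}|y-x|.\tag{4}$$

By (4), the law of $(X^x_t,X^y_t)$ is weakly continuous in $(x,y)$. Average it over any coupling $H$ of $\varrho$ and $\varrho'$. The result couples $\varrho P_t$ and $\varrho'P_t$ at cost at most $e^{-At}\int|x-y|\,dH$. This proves (3).

**Step 3. Start from zero.** Put $F_t(r)=P_t(0,[0,r])$. By Step 1,

$$F_{s+t}(r)=\int P_s(0,dx)\,P_t(x,[0,r])\le F_t(r).$$

So $F_t$ decreases to a function $F$. As an infimum of nondecreasing right-continuous functions, $F$ has both properties. By (4) and monotone convergence, $\int_0^\infty(1-F(r))\,dr\le B(0)/A$. Thus $F$ is the distribution function of a law $\pi\in\mathcal P_1$, and $P_t(0,\cdot)\to\pi$ weakly.

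Let $f$ be bounded and $1$-Lipschitz. By (4), $P_sf$ is bounded and $e^{-As}$-Lipschitz. Therefore

$$\pi(P_sf)=\lim_{t\to\infty}P_{t+s}f(0)=\pi(f),\qquad \lim_{t\to\infty}P_tf(x)=\pi(f)\quad\text{for every }x.$$

The first identity says that $\pi$ is invariant. If $\pi'$ is any invariant probability measure, the second identity and bounded convergence give $\pi'(f)=\pi'(P_tf)\to\pi(f)$, so $\pi'=\pi$. Finally, take $\varrho'=\pi$ in (3). ∎

**Remark.** Removing (3.d) makes unnecessary the Lyapunov estimates used to verify it in [1, Theorem 4.2 and Lemma A.1]. It also admits new equations, such as $dX=-X\,dt+X^2\,dW$ with $W$ a Brownian motion. Here $e^tX^x_t$ is a deterministic time change of the reciprocal of a three-dimensional Bessel process. Hence $\mathbb EX_t^x<xe^{-t}$ for $x,t>0$, whereas (3.d) would force equality.

## 3. The total variation theorem

In this section $b>0$ and $\sigma,\beta\ge0$ are constants. Put

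$$\phi(\lambda)=b\lambda+\tfrac12\sigma^2\lambda^2+\int(e^{-\lambda z}-1+\lambda z)\,m(dz),\qquad \psi(\lambda)=\beta\lambda+\int(1-e^{-\lambda z})\,\nu(dz),$$

where $m$ and $\nu$ are measures on $(0,\infty)$. As in [1, Theorem 5.7], assume

$$\int (z\wedge z^2)\,m(dz)<\infty,\qquad\int\log(1+z)\,\nu(dz)<\infty,\qquad\int_1^\infty\frac{du}{\phi(u)}<\infty .$$

The continuous-state branching process with immigration is defined by

$$\int e^{-\lambda z}P_t(x,dz)=\exp\Big(-xv_t(\lambda)-\int_0^t\psi(v_s(\lambda))\,ds\Big),\tag{5}$$

where $\partial_tv_t=-\phi(v_t)$ and $v_0(\lambda)=\lambda$. By [8, Theorem 3.20 and Corollary 3.21], it has a unique invariant law $\pi$, with Laplace transform

$$\hat\pi(\lambda)=\exp\Big(-\int_0^\lambda\frac{\psi(u)}{\phi(u)}\,du\Big).$$

Since $\int_{v_t(\lambda)}^\lambda du/\phi(u)=t$, the limit $\bar v_t=\lim_{\lambda\to\infty}v_t(\lambda)$ satisfies $\int_{\bar v_t}^\infty du/\phi(u)=t$. It is therefore finite, positive and continuous for $t>0$, and $v_s(\bar v_t)=\bar v_{t+s}$.

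Write $\|\varrho-\varrho'\|=\sup_\Gamma|\varrho(\Gamma)-\varrho'(\Gamma)|$. Define $W_{\log}$ like $W_1$, with cost $\log(1+|x-y|)$.

### The printed statement is false

Theorem 5.7 of [1] asserts, for $\varrho$ with a finite logarithmic moment, that

$$
\begin{aligned}
\|P_t(x,\cdot)-P_t(y,\cdot)\|&\le C\min\{1,e^{-bt}|x-y|\},\\
\|\varrho P_t-\pi\|&\le C\min\{e^{-bt},W_{\log}(\varrho,\pi)\}+Ce^{-bt}W_{\log}(\varrho,\pi).
\end{aligned}
$$

Take $\phi(\lambda)=\lambda+\lambda^2$ and $\psi=0$. Then $\pi=P_t(0,\cdot)=\delta_0$, $\bar v_t=1/(e^t-1)$, and $P_t(x,\{0\})=e^{-x\bar v_t}$. With $x=e^t-1$, $y=0$ and $\varrho=\delta_x$, both left sides equal $1-e^{-1}$.

The first right side is $C(1-e^{-t})$, which vanishes as $t\downarrow0$. This is harmless: one need only keep $t$ away from zero. The second right side is at most $C(1+t)e^{-t}$, which vanishes as $t\to\infty$. The source of this error is inequality (5.11) of [1],

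$$\log(1+ad)\le C\min\{a,\log(1+d)\}+Ca\log(1+d),$$

which fails for $a=1/d$ as $d\to\infty$.

### The sharp replacement

Fix $t_0>0$. Constants may depend on $\phi$, $\psi$ and $t_0$, and $\asymp$ denotes two-sided bounds with such constants. Put

$$R(v)=\beta v+\int\log(1+vz)\,\nu(dz).$$

**Theorem 2.** *Under the assumptions of this section, the following hold for $t\ge t_0$.*

**(a)** *$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le\min\{1,\bar v_t|x-y|\}$, and $\bar v_t\le Ce^{-bt}$. In particular, $P_t$ is strong Feller.*

**(b)** *$\|\varrho P_t-\pi\|\le (C/t)\,W_{\log}(\varrho,\pi)$ for every law $\varrho$. Whenever $\pi$ has a finite logarithmic moment, $C/t$ cannot be replaced by $o(1/t)$, even for Dirac masses $\varrho$.*

**(c)** *$\|P_t(0,\cdot)-\pi\|\asymp R(\bar v_t)$.*

**(d)** *A bound $\|P_t(x,\cdot)-\pi\|\le K(x)e^{-at}$, with $a>0$ and $K$ finite, holds if and only if $\int_1^\infty z^\varepsilon\,\nu(dz)<\infty$ for some $\varepsilon\in(0,1]$. In that case*

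$$\|P_t(x,\cdot)-\pi\|\le C_\varepsilon(1+x^\varepsilon)\,e^{-\varepsilon bt}.$$

Part (a) is known. It is due to Li and Ma [9] for $\nu=0$; see Li [4, Theorem 4.3] for general immigration. The proof below uses the same branching decomposition. Sufficiency in (d) was known for the jump-diffusion CIR process [10], and [11] gives a general Lyapunov criterion. I know of no earlier source for (b), (c), or the necessity in (d).

**Proof.** By convexity, $bu\le\phi(u)\le\kappa u$ on $[0,\bar v_{t_0}]$, where $\kappa=\phi(\bar v_{t_0})/\bar v_{t_0}$. The differential equation for $v$ then gives

$$e^{-\kappa s}\,\bar v_t\le\bar v_{t+s}\le e^{-bs}\,\bar v_t\qquad(t\ge t_0,\ s\ge0).\tag{6}$$

*Upper bound.* Let $Q_t$ be the kernel (5) with $\psi=0$. For $x\le y$, (5) gives $P_t(y,\cdot)=P_t(x,\cdot)*Q_t(y-x,\cdot)$ and $Q_t(y-x,\{0\})=e^{-(y-x)\bar v_t}$. Hence, as measures,

$$P_t(y,\cdot)\ge e^{-(y-x)\bar v_t}P_t(x,\cdot).$$

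So $\|P_t(x,\cdot)-P_t(y,\cdot)\|\le1-e^{-|x-y|\bar v_t}$. Together with (6), this proves (a). Integrating against any coupling $H$ of $\varrho$ and $\pi$ gives

$$\|\varrho P_t-\pi\|\le\int\big(1-e^{-|x-y|\bar v_t}\big)\,H(dx,dy).\tag{7}$$

*Lower bound.* Take $f(z)=e^{-z\bar v_{t_0}}$, which has values in $[0,1]$, and put $c_0=\pi(f)>0$. By (5), $P_tf(x)=e^{-x\bar v_{t+t_0}}P_tf(0)$. Integrating against $\pi$ gives $\pi(f)=\hat\pi(\bar v_{t+t_0})P_tf(0)$, so $P_tf(0)\ge c_0$. Subtracting the two identities,

$$\|P_t(x,\cdot)-\pi\|\ge c_0\,\big|e^{-x\bar v_{t+t_0}}-\hat\pi(\bar v_{t+t_0})\big|.\tag{8}$$

*Proof of (b).* Since $\log(1+r)$ is increasing and concave,

$$\min\{1,vr\}\le\frac{\log(1+r)}{\log(1+1/v)}\qquad(v>0,\ r\ge0).$$

By (6), $\log(1+1/\bar v_t)\asymp t$. Now (7) gives the bound.

For sharpness, take $x=1/\bar v_{t+t_0}$. As $t\to\infty$, the right side of (8) tends to $c_0(1-e^{-1})>0$, while

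$$W_{\log}(\delta_x,\pi)\le\log(1+x)+\int\log(1+y)\,\pi(dy)=O(t).$$

*Proof of (c).* The function $h=1-\hat\pi$ is nondecreasing and concave, with $h(0)=0$. So (6), (7) and (8) give

$$c_0e^{-\kappa t_0}h(\bar v_t)\le c_0h(\bar v_{t+t_0})\le\|P_t(0,\cdot)-\pi\|\le h(\bar v_t).$$

For $v\le\bar v_{t_0}$,

$$h(v)\asymp\int_0^v\frac{\psi(u)}{\phi(u)}\,du\asymp\int_0^v\frac{\psi(u)}u\,du\asymp R(v).$$

The last step uses Tonelli's theorem and $s/(1+s)\le1-e^{-s}\le2s/(1+s)$.

*Proof of (d).* Suppose the moment of order $\varepsilon$ is finite. Use $\log(1+vz)\le vz$ for $z\le1$, and $\log(1+vz)\le(vz)^\varepsilon/\varepsilon$ for $z>1$. This gives $R(\bar v_t)\le C_\varepsilon\bar v_t^{\,\varepsilon}$. Also $\min\{1,x\bar v_t\}\le(x\bar v_t)^\varepsilon$. The stated bound follows from (a), (c) and the triangle inequality.

Conversely, suppose $\|P_t(0,\cdot)-\pi\|=O(e^{-at})$. By (c) and (6),

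$$(\log2)\;\nu\big([1/\bar v_t,\infty)\big)\le R(\bar v_t)=O(e^{-at})=O\big(\bar v_t^{\,a/\kappa}\big).$$

Since $1/\bar v_t$ increases continuously to infinity, $\nu([z,\infty))=O(z^{-a/\kappa})$. Thus $\int_1^\infty z^\varepsilon\,\nu(dz)<\infty$ for $0<\varepsilon<a/\kappa$. ∎

**Example.** The measure $\nu(dz)=\mathbf 1_{\{z>e\}}\,dz/(z\log^3z)$ has a finite logarithmic moment. Since $\log(1+e^w)=w^++O(e^{-|w|})$,

$$R(e^{-L})=\beta e^{-L}+\int_1^\infty\log(1+e^{s-L})\,\frac{ds}{s^3}\sim\frac1{2L}\qquad(L\to\infty).$$

By (6) and (c), $\|P_t(0,\cdot)-\pi\|\asymp1/t$. So a logarithmic moment does not give exponential convergence, even from a fixed starting point.
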